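\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\cA{{\cal A}}
\def\cG{{\cal G}}
\def\cI{{\cal I}}
\def\cJ{{\cal J}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Renormalization of gauge theories for\\ arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop expansion of a gauge theory whose Lie algebra is only assumed to carry an invariant metric is reduced to that of a reductive theory. The matter fields may transform in any finite dimensional representation and may have any invariant polynomial self-interaction. The non-reductive gauge fields contribute exactly one loop to the gauge field effective action, and every Green function is a polynomial in their coupling. As a consequence, Yang-Mills theory for a Lie algebra without simple ideals is one-loop exact, which proves a conjecture of Tseytlin. It needs finitely many counterterms in every dimension, and in four dimensions it is finite precisely when the algebra is solvable. For four dimensional theories with massless scalars and chiral fermions, the only obstruction to the Slavnov-Taylor identity, at any order, is the Bardeen anomaly of the reductive theory. The additional solutions of the Wess-Zumino consistency condition that exist for non-reductive algebras are thus not generated in these theories. Gravity in 2+1 dimensions is treated as an application.
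\end{abstract}

\section{Introduction}

To renormalize a gauge theory, one has to know which solutions of the Wess-Zumino consistency condition \cite{WZ} are produced by the loop expansion, as anomalies in ghost number $1$ and as counterterms in ghost number $0$. For reductive Lie algebras this is a classical subject (see e.g.\ \cite{PS,BBH} for reviews).

Yang-Mills and Chern-Simons actions exist, however, for every Lie algebra with an invariant metric, and many of these algebras are not reductive \cite{MR,FS}. Tseytlin \cite{T} showed that the Yang-Mills effective action stops at one loop when the algebra is a double extension of an abelian one. He conjectured that higher loop renormalization is absent for all indecomposable non-semisimple algebras. The classical doubles were later worked out by Ruiz Ruiz \cite{RR}. Prompted by Tseytlin's results, Barkallil, Barnich and Schomblond \cite{BBS} extended the covariant Poincar\'e lemma to arbitrary Lie algebras and found new families of solutions of the consistency condition. Since Whitehead's lemmas fail, the structure constants and the matter representation may also have non-trivial deformations. The cohomology does not tell whether loops generate any of these classes. To our knowledge, both this question and Tseytlin's conjecture have remained open.

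The main result of this paper is a reduction theorem, valid to all orders and in every dimension. A metric Lie algebra splits into a reductive ideal and a remainder $\cG'$. We show that the gauge fields of $\cG'$ contribute a single loop to the gauge field effective action. Otherwise they enter it only as an external field, valued in a reductive quotient of $\cG'$ and coupled to a theory with completely reducible matter. In Green functions with matter legs, the expansion in the coupling of $\cG'$ terminates.

For pure Yang-Mills theory, this proves Tseytlin's conjecture and determines exactly which theories are one-loop exact or finite. For four dimensional theories with scalars and chiral fermions, we use it to carry out the algebraic renormalization for an arbitrary metric Lie algebra. The bracket and the representation are not renormalized, and the anomaly is that of the reductive theory.

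The proof has two ingredients. The first is an isotropic ideal, which controls the gauge field lines. Such ideals are standard in the structure theory of metric Lie algebras \cite{MR,KO} and, as we recall, are also used in Vogel's work on weight systems \cite{V}. The second is a grading of the matter fields, obtained from Kempf's instability theorem. Invariant theory was used in a related way by Schrijver \cite{Sch}, who showed that closed trivalent graphs take the same values on a metric Lie algebra as on a suitable reductive one. Here we need graphs with legs and with arbitrary matter vertices.

All results concern Feynman graphs around the symmetric vacuum. They do not cure the indefinite metric of these theories, and we do not reprove the Adler-Bardeen theorem for the reductive theory. We end with the Chern-Simons formulation of 2+1 dimensional gravity.

\section{Generalities and conventions}\label{s2}

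Spacetime is flat, of dimension $n\geq 3$. Let $\cG$ be a finite dimensional real Lie algebra with a symmetric, non-degenerate, invariant bilinear form $\Omega$. Let $\cR$ be its radical and $\cN=[\cG,\cR]$. We use three standard facts \cite{Bou}: $\cN=[\cG,\cG]\cap\cR$, the quotient $\cG/\cN$ is reductive, and $\cN$ acts by zero in every irreducible finite dimensional representation. The projection onto $\cG/\cN$ is denoted by $\pi$.

The \emph{gauge sector} consists of the potentials $A$, the ghosts $C$, the antighosts $\bar C$, the multiplier fields and the BRST sources $A^*,C^*$. By means of $\Omega$ they are all $\cG$-valued, and we denote them collectively by $\Phi$. Their action is the Yang-Mills action or, for $n=3$, a combination of the Yang-Mills and Chern-Simons actions. It is gauge fixed in a Lorenz or background gauge, and all its terms are built with $\Omega$. A propagator then carries the tensor $\Omega^{-1}$ and a cubic vertex the tensor $\Omega(x,[y,z])$. A quartic vertex is a sum of terms $\Omega([x,y],[z,u])$, each of which we draw as two cubic vertices joined by an edge. This does not change the number of loops.

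The \emph{matter sector} consists of finitely many species of bosonic or fermionic fields, complex conjugates being counted separately. The species $t$ has a finite dimensional complex flavour space $V_t$, which is a $\cG$-module. Let $\rho$ be the representation on $V=\oplus_t V_t$. Matter sources carry the dual flavour index. We assume the following.

\begin{itemize}
\item[(M)] The matter action is polynomial and contains $\Phi$ only through the matrices $\rho(\Phi)$. Its terms and its propagators are finite sums of products of a $\cG$-invariant tensor, with indices in $V$ and $V^*$, and a flavour independent factor. Each matrix $\rho(\Phi)$ is contracted with two indices of such a tensor.
\end{itemize}
The finite list of these tensors is denoted by $\lambda$. Condition (M) holds for the minimal coupling of any $\cG$-invariant polynomial action of scalars and spinors with non-degenerate kinetic terms. The kinetic terms need not be positive. Mass matrices need not be diagonalizable, since their Jordan decomposition puts the propagator in the required form.

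Graphs have amputated legs. Each graph is a finite sum of products of a \emph{colour factor}, obtained by contracting the above tensors, and a Feynman integral that does not involve them. We use renormalization schemes that act on the integrals only, such as dimensional renormalization \cite{BM}. The counterterm of a graph then has the colour factor of that graph. Identities between colour factors therefore hold for the integrands, and for the regularized and renormalized amplitudes wherever these are defined. We write $S$ for the classical action, $\Gamma$ for the generating functional of one-particle irreducible (1PI) graphs, $(\cdot,\cdot)$ for the antibracket and $\gamma$ for the gauge part of the BRST differential.

\section{The isotropic ideal}

\begin{lemma}\label{l1}
There is an orthogonal decomposition into ideals $\cG=\cG_r\oplus\cG'$, with $\cG_r$ reductive and $\cN\subset\cG'$, such that the ideal
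\begin{equation}
\cJ=\{x\in\cG' : \Omega(x,\cN)=0\}
\end{equation}
is contained in $\cN$. In particular, $\Omega(\cJ,\cJ)=0$.
\end{lemma}

\begin{proof}
A simple ideal $\cI$ is non-degenerate. Otherwise $\cI\cap\cI^\perp=\cI$, and $\Omega([\cI,\cI],\cG)=\Omega(\cI,[\cI,\cG])=0$, which is impossible. Simple ideals and non-null central vectors can thus be split off orthogonally, one after the other. Collect them in $\cG_r$. This ideal does not contribute to $\cN$, so we may assume from now on that $\cG=\cG'$. Then $\cG$ has no simple ideal and its centre $Z$ is isotropic.

By invariance of $\Omega$, the ideal $\cJ=[\cG,\cR]^\perp$ is the centralizer of $\cR$. Its radical $\cJ\cap\cR$ is therefore central in $\cJ$, so that $[\cJ,\cJ]$ is a semisimple ideal of $\cG$. Its simple factors would be ideals of $\cG$. Hence $\cJ$ is abelian and $\cJ\subset\cR$.

The action of $\cG$ on $\cJ$ factors through the semisimple algebra $\cG/\cR$, which gives $\cJ\subset Z+[\cG,\cJ]$. The second term lies in $\cN$. So does the first, because $Z\subset Z^\perp=[\cG,\cG]$ and $Z\subset\cR$.
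\end{proof}

Accordingly, $\Phi=\Phi_r+\Phi'$, and the action of the gauge sector is a sum $S_r[\Phi_r]+S'[\Phi']$. To keep track of the gauge coupling of $\cG'$, we replace the restriction of $\Omega$ to $\cG'$ by $\Omega/\alpha$.

\section{Reduction theorem for generic Lie algebras}

\subsection{Formulation}

By a grading of $V$, we mean a decomposition of each $V_t$ into subspaces of integer weight. It assigns weights to the components of all tensors with indices in $V$ and $V^*$.

\begin{theorem}[Reduction theorem]\label{t1}
There is a grading of $V$ for which $\lambda$ and $\rho(\cG)$ have only components of weight $\geq0$, and for which the weight zero part $\rho_0$ of $\rho$ is completely reducible. Let $\lambda_0$ be the weight zero part of $\lambda$. Call \emph{reduced theory} the theory with matter $(\lambda_0,\rho_0)$, dynamical gauge fields in $\cG_r$ and an external gauge field in $\cG'/\cN$. Let $w$ be the largest absolute value of a weight of $V$.
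\begin{itemize}
\item[(i)] A connected graph of the $\cG'$ gauge sector vanishes if it has two or more loops. If it has one loop, it depends on its legs only through $\pi$.
\item[(ii)] A connected graph that contains a matter vertex is of order $\alpha^m$ with $m\geq0$, and its colour factor has only components of weight $\geq m$. If it has $E$ matter legs, it vanishes for $m>wE$. If it is 1PI and $m=0$, the weight zero part is the colour factor of the same graph in the reduced theory.
\item[(iii)] At vanishing matter fields and matter sources,
\begin{equation}\label{main}
\Gamma[\Phi]=S'[\Phi']+\hbar\,\Gamma_1[\pi\Phi']+\Gamma_{\rm red}[\Phi_r,\pi\Phi'],
\end{equation}
where $\Gamma_1$ is the one-loop functional of the $\cG'$ gauge sector and $\Gamma_{\rm red}$ is the full effective action of the reduced theory.
\end{itemize}
\end{theorem}

The tensors $\lambda_0$ and $\rho_0$ may be complex. This is harmless, since every graph is a polynomial in them. Some condition like (M) is needed. For instance, a massive singlet scalar with the coupling $\phi^2\,\Omega(F_{\mu\nu},F^{\mu\nu})$ renormalizes $\Omega$ itself, which does not factor through $\pi$ unless $\cN=0$.

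\subsection{Associated structure of anomalies and correlation functions}

\begin{corollary}\label{c1}
Let matter satisfying {\rm (M)} be coupled to an external gauge field $A$ of any finite dimensional Lie algebra $\cG$, with or without a metric. To all orders, its effective action at vanishing matter fields depends only on $\pi A$. Hence the anomalies and the divergences of this functional define classes of $H(\gamma|d)$ that are pulled back from the reductive algebra $\cG/\cN$.
\end{corollary}

\begin{proof}
The grading is constructed in lemma \ref{l3} below, without use of $\Omega$. A graph without matter legs has a colour factor of weight zero. It thus involves only $\lambda_0$ and $\rho_0$, and $\rho_0(\cN)=0$. Since $\pi$ is a homomorphism, it commutes with $\gamma$.
\end{proof}

Finite counterterms satisfying (M) may be included among the vertices, up to any given order. As an example, take the semidirect sum of a semisimple algebra and an abelian ideal without invariant vectors. In \cite[section 6.1]{BBS}, the cohomology in the small algebra is written as that of the semisimple algebra plus two further summands, which involve the fields of the ideal. By corollary \ref{c1}, matter loops never produce a class in these two summands.

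\begin{corollary}\label{c2}
{\rm (a)} The correlation functions of Wilson loops in finite dimensional representations, and of gauge invariant operators of the form allowed by {\rm (M)}, are those of the reduced theory. They do not depend on $\alpha$.

{\rm (b)} Every correlation function of local polynomial operators is a polynomial in $\alpha$, with a degree bounded independently of the order in the other couplings. If $\cG_r=0$ and the matter action is quadratic in the matter fields, it is a finite sum of Feynman integrals.
\end{corollary}

\begin{proof}
(a) Add the representations to $V$ and the tensors of the operators to $\lambda$, and treat the operators as matter vertices. The graphs then have no legs, so $m=0$ by (ii). The proof of (ii) shows that, for $m=0$, the $\cG'$ lines form trees that end on external legs. Hence there are no such lines, and only $\lambda_0,\rho_0$ contribute.

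(b) Cut the graph open at the operators. The number of connected pieces and of their legs is bounded, so (i) and (ii) bound the order in $\alpha$. In the last case, a piece with a matter vertex has $1+m-E/2$ loops. Its number of loops is thus bounded as well.
\end{proof}

\subsection{Proof of theorem \ref{t1}}

\subsubsection{Graphs of the gauge sector}

Let $X$ be a connected trivalent graph with $\ell$ loops, and let $T_X$ be its colour factor for $\cG'$, seen as a multilinear form in its legs. We allow $X$ to be a single edge, with $T_X=\Omega$.

\begin{lemma}\label{l2}
{\rm (a)} If $\ell=0$, then $T_X$ vanishes when two arguments lie in $\cJ$.
{\rm (b)} If $\ell\geq1$, then $T_X$ vanishes when one argument lies in $\cN$.
{\rm (c)} If $\ell\geq2$, then $T_X=0$.
\end{lemma}

\begin{proof}
Choose a path or a cycle in $X$, and expand $\Omega^{-1}$ in a basis on all other edges. Up to signs, a path contributes $\Omega(x,\ad y_1\cdots\ad y_k\,z)$ and a cycle contributes $\tr(\ad y_1\cdots\ad y_k)$. Products of adjoint operators preserve every ideal. The trace vanishes as soon as one $y_i$ lies in $\cN$, because $\cN$ acts by zero on the composition factors of the adjoint representation.

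For (a), take the path between the two legs and use $\Omega(\cJ,\cJ)=0$. For (b), take a shortest path from the leg to a cycle. It delivers an element of $\cN$ to the trace.

For (c), choose a cycle with $k$ vertices. Its tensor vanishes on $\cN$ in each argument, so it lies in $\cJ^{\otimes k}$ after raising the indices. The rest of $X$ falls into connected components $X_i$, with $\ell_i$ loops and $k_i\geq1$ attachments to the cycle, and
\[
\ell=1+\sum_i(\ell_i+k_i-1).
\]
Some component thus has $\ell_i\geq1$, or is a tree with $k_i\geq2$. Its attachments carry elements of $\cJ\subset\cN$, so it vanishes by (b) or (a).
\end{proof}

\subsubsection{Grading of the matter fields}

A one-parameter subgroup $\nu$ of a connected complex reductive group $L$ grades every $L$-module, with $\nu(t)$ acting by $t^k$ in weight $k$. The parabolic subgroup $P_L(\nu)$ has as Lie algebra the elements of weight $\geq0$. Its unipotent radical corresponds to the weights $>0$. We use the following results.
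\begin{itemize}
\item Kempf \cite[section 3]{K}: for a vector $\lambda$ in a finite dimensional $L$-module, there is a $\nu$ such that $\lim_{t\to0}\nu(t)\lambda$ exists and has a closed orbit, and such that the stabilizer of $\lambda$ lies in $P_L(\nu)$. If the orbit of $\lambda$ is already closed, $\nu$ is taken trivial.
\item Matsushima \cite{Ma}: a vector with closed orbit has a reductive stabilizer.
\item Borel and Tits \cite{BT}: every closed connected subgroup $H$ of $L$ lies in some $P_L(\nu)$ whose unipotent radical contains that of $H$.
\end{itemize}

\begin{lemma}\label{l3}
There is a grading of $V$ such that $\lambda$ and $\rho(\cG)$ have weights $\geq0$, the representation $\rho_0$ is completely reducible, and $\rho(\cN)$ has weights $\geq1$.
\end{lemma}

\begin{proof}
Apply Kempf's theorem to $\lambda$ and $L=\prod_tGL(V_t)$. It gives a subgroup $\nu_1$ and a limit $\lambda_0$. Since $\rho(\cG)$ annihilates $\lambda$, it has $\nu_1$-weights $\geq0$. Its weight zero part $\rho_1$ is again a representation, which annihilates $\lambda_0$ and commutes with $\nu_1$.

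The stabilizer of $\lambda_0$ is reductive and contains $\nu_1$. Hence the connected centralizer $L_0$ of $\nu_1$ in this stabilizer is reductive too. Let $H\subset L_0$ be the smallest algebraic subgroup whose Lie algebra contains $\rho_1(\cG)$. It is connected. The theorem of Borel and Tits, applied to $H\subset L_0$, gives a one-parameter subgroup $\nu_2$ of $L_0$.

Then $\rho_1(\cG)$ has $\nu_2$-weights $\geq0$. Let $\rho_0$ be its weight zero part. The projection of $P_{L_0}(\nu_2)$ onto the centralizer of $\nu_2$ kills the unipotent radical of $H$, so the image of $H$ is reductive. This image is the smallest algebraic group whose Lie algebra contains $\rho_0(\cG)$, and it has the same invariant subspaces as $\rho_0$. Thus $\rho_0$ is completely reducible, and $\rho_0(\cN)=0$.

The subgroups $\nu_1$ and $\nu_2$ commute and both fix $\lambda_0$. Grade $V$ by $\nu(t)=\nu_1(t)^q\nu_2(t)$, with $q$ so large that every component of positive $\nu_1$-weight has positive $\nu$-weight. Then $\lambda$ and $\rho(\cG)$ have weights $\geq0$, with weight zero parts $\lambda_0$ and $\rho_0$. The last claim follows from $\rho_0(\cN)=0$.
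\end{proof}

The pair $(\lambda_0,\rho_0)$ is the limit for $t\to0$ of the transforms of $(\lambda,\rho)$ by the linear field redefinitions $\nu(t)$. All polynomial relations satisfied by these transforms survive in the limit. In particular, the limiting action is gauge invariant, and the limiting propagators invert its kinetic terms. The reduced theory is therefore well defined.

\subsubsection{Core of the proof}

Part (i) is contained in lemma \ref{l2}.

For (ii), consider a connected graph with a matter vertex. Remove the matter vertices, the matter lines and the $\cG_r$ gauge sector. What remains are connected $\cG'$ graphs $X_i$, with $\ell_i$ loops and $k_i\geq1$ attachments to matter vertices. A propagator between two matter vertices counts as a single edge with $k_i=2$. An external leg that sits on a matter vertex counts as a single edge with $k_i=1$.

The form $T_{X_i}$ is of order $\alpha^{\ell_i-1}$. Insert the external legs and raise the other indices with the propagators. The result is a tensor $U_i\in\cG'^{\otimes k_i}$ of order $\alpha^{m_i}$, where
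\begin{equation}
m_i=\ell_i+k_i-1\geq0,\qquad m=\sum_im_i.
\end{equation}

We claim that $U_i$ is a sum of products with at least $m_i$ factors in $\cN$. Choose a complement of $\cN$ in $\cG'$. Components along this complement are extracted by pairing with $\cJ$. If $\ell_i=0$, lemma \ref{l2}(a) allows at most one such factor, which leaves $k_i-1$ factors in $\cN$. If $\ell_i=1$, lemma \ref{l2}(b) and $\cJ\subset\cN$ allow none, which leaves $k_i$. If $\ell_i\geq2$, then $U_i=0$. This proves the claim.

The colour factor of the whole graph is thus a sum of contractions of copies of $\lambda$ and of matrices $\rho(x)$, at least $m$ of which have $x\in\cN$. Weights add under contraction. By lemma \ref{l3}, all components have weight $\geq m$. A tensor with $E$ flavour indices has weights at most $wE$, so the colour factor vanishes for $m>wE$.

If $m=0$, every $X_i$ is a tree with a single attachment. If such a tree has a vertex, its attachment is a propagator whose removal disconnects the graph. In a 1PI graph, all the $X_i$ are therefore external legs. Taking the weight zero part replaces $(\lambda,\rho)$ by $(\lambda_0,\rho_0)$, which gives the graph of the reduced theory. This proves (ii).

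For (iii), a connected graph without matter vertices belongs entirely to $\cG_r$ or to $\cG'$. Those of $\cG'$ give the first two terms of \eqref{main}, by (i). A graph with a matter vertex and $E=0$ has only a weight zero part, so it vanishes unless $m=0$. By (ii), these graphs and those of $\cG_r$ add up to $\Gamma_{\rm red}$. \qed

\subsubsection{The case of Lie superalgebras}

Lemma \ref{l1} fails for superalgebras, but part (i) has the following sharp counterpart.

\begin{proposition}
Let $\cG$ be a finite dimensional complex Lie superalgebra with an even invariant metric, and let $\cI$ be a maximal isotropic ideal. The colour factors of all connected graphs with at least two loops vanish if and only if $\cI^\perp/\cI$ is abelian.
\end{proposition}

\begin{proof}
Split the flag $\cI\subset\cI^\perp\subset\cG$ into subspaces of degrees $1,0,-1$, so that $\Omega$ pairs opposite degrees. Invariance gives $[\cI,\cI^\perp]=0$. A non-zero component of $\Omega(x,[y,z])$ therefore has negative total degree, unless all three degrees are zero.

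Removing the trees that carry the legs leaves a closed trivalent graph whose edges carry products of adjoint operators. These preserve the flag, so each edge supplies a total degree $\geq0$. Hence only degree zero occurs at the vertices. The colour factor is thus computed with the bracket of $\cI^\perp/\cI$ and the induced action of $\cG$. This proves sufficiency.

Conversely, $\cI^\perp/\cI$ has no non-zero isotropic submodule, by maximality. It is thus an orthogonal sum of irreducible submodules, which commute with each other. Suppose that one of them, $M$, is not abelian. It is then perfect. It is not isomorphic to another summand, since it acts trivially on those. Its module endomorphisms lie in its centroid, which is supercommutative because $M$ is perfect, so they are scalars by Schur's lemma.

By the density theorem, the enveloping algebra of $\cG$ realizes every endomorphism of $M$, extended by zero. Suitable rank one operators on the three edges of the theta graph give a product of two non-zero structure constants. Expanding these operators in products of adjoint operators yields a non-zero two-loop graph.
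\end{proof}

For example, $gl(2|2)$ has no simple ideal, but $\cI^\perp/\cI=psl(2|2)$ is not abelian.

\section{Yang-Mills theory for $\cG$ without simple ideals}

\subsection{Formulation}

An indecomposable metric Lie algebra that is not simple has no simple ideal. Part (a) of the next theorem therefore contains the conjecture of \cite{T}. Let $K(x,y)=\tr(\ad x\,\ad y)$ be the Killing form.

\begin{theorem}\label{t2}
Consider pure Yang-Mills theory, with Euclidean action $\frac14\int\Omega(F_{\mu\nu},F_{\mu\nu})$.
\begin{itemize}
\item[(a)] If $\cG$ has no simple ideal, then $\Gamma=S+\hbar\Gamma_1$ in every dimension. Finitely many counterterms, all of order $\hbar$, remove all ultraviolet divergences, and the renormalized $\Gamma$ satisfies the Slavnov-Taylor identity exactly.
\item[(b)] For $n=4$, there are no divergences beyond one loop if and only if $\cG$ has no simple ideal. In that case the exact running metric is
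\begin{equation}\label{run}
\Omega(\mu)=\Omega(\mu_0)-\frac{11\hbar}{24\pi^2}\,K\,\log\frac{\mu}{\mu_0},
\end{equation}
and it is non-degenerate at every scale.
\item[(c)] For $n=4$, the divergences of the background field effective action can be removed by a translation invariant local redefinition of $A$ if and only if $\cG$ is solvable.
\end{itemize}
\end{theorem}

On-shell finiteness was stated in \cite{T} for all double extensions of abelian algebras. The redefinition used there works when the extending algebra is one dimensional. Part (c) shows that no redefinition works when it is simple.

\subsection{Proof}

(a) The ideal $\cG_r$ is abelian, so its fields are free, and \eqref{main} gives $\Gamma=S+\hbar\Gamma_1$. Assign dimension $1$ to $A,C,\bar C$ and dimension $2$ to the sources. A one-loop graph is superficially divergent only if the dimensions of its legs add up to at most $n$. There are thus finitely many one-loop counterterms. Their insertion into a loop gives a colour factor with at least two loops, so no further counterterms arise.

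Dimensional regularization gives $(S,\Gamma_1)=0$, separately for the pole and for the finite part. The derivatives of $\Gamma_1$ take values in $\cJ$ after raising the index, and the antibracket pairs them by $\Omega$. Hence $(\Gamma_1,\Gamma_1)=0$ as well.

(b) A simple ideal is an orthogonal summand, and its two-loop beta function does not vanish \cite{CJ}. In the absence of simple ideals, part (a) applies. For every $\cG$, the one-loop divergence in the background gauge is a multiple of $K(F_{\mu\nu},F_{\mu\nu})$, with the same coefficient as in the semisimple case \cite[section 4.1]{T}. Since $K$ does not depend on $\Omega$, this gives \eqref{run}. The form $K$ vanishes on $\cG_r$ and on $\cN$. Thus $\kappa=\Omega^{-1}K$ maps $\cG$ into $\cJ\subset\cN$, and $\kappa^2=0$. Hence $\Omega+cK$ is non-degenerate for all $c$.

(c) Let $\cG$ be solvable. By Cartan's criterion, $\kappa$ kills $[\cG,\cG]$ and takes values in $[\cG,\cG]^\perp$, which is the centre. The redefinition $A\to A+c\kappa A$ then sends $F$ to $F+c\kappa F$. It sends $\Omega(F,F)$ to $\Omega(F,F)+2cK(F,F)$, and so removes the only divergence.

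Let $\cG$ be non-solvable. If the one-loop divergence could be removed, $K(F_{\mu\nu},F^{\mu\nu})$ would be equal on shell to the divergence of a polynomial in $A$ and its derivatives. Its mean would then vanish on every periodic solution. The identity is polynomial, so we may complexify and use Lorentzian signature.

The complexified algebra contains elements with $[e_i,e_j]=\epsilon_{ijk}e_k$, and $K(e_i,e_j)=c\,\delta_{ij}$ with $c\neq0$. The field $A_0=0$, $A_i=f(t)e_i$ solves the Yang-Mills equations if $\ddot f+2f^3=0$. This equation has non-zero real periodic solutions, for which $\langle\dot f^2\rangle=2\langle f^4\rangle$. Then
\[
\langle K(F_{\mu\nu},F^{\mu\nu})\rangle=6c\,\langle f^4-\dot f^2\rangle=-6c\,\langle f^4\rangle\neq0,
\]
which is a contradiction. \qed

\section{The Slavnov-Taylor identity in four dimensions}

\subsection{Formulation}

Let $n=4$ and let $\cG$ be any metric Lie algebra. The matter consists of minimally coupled scalars and Weyl fermions, with invariant Yukawa and quartic couplings and without dimensionful parameters. We work in the Landau gauge. The multiplier field appears only in the gauge fixing term, which we drop, and $\bar C$ appears only through a shift of $A^*$ by $\partial\bar C$. The Slavnov-Taylor identity then reads $(\Gamma,\Gamma)=0$. The fields $A,C$ and the scalars have dimension $1$, and their sources have dimension $2$. Fermions and their sources have dimension $3/2$.

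We rely on two known results.

\begin{itemize}
\item[(Q)] \emph{The quantum action principle} \cite{BM,PS}. If $(\Gamma,\Gamma)=\hbar^k\Delta+O(\hbar^{k+1})$, then $\Delta$ is a Poincar\'e invariant local functional of ghost number $1$ and dimension $5$, and $(S,\Delta)=0$. A counterterm $\hbar^kY$ changes $\Delta$ by $2(S,Y)$.
\item[(A)] \emph{The abelian cohomology} \cite{BDK,DHTV,BBH}. Let $\gamma_0$ be the field independent part of $\gamma$, which acts only by $\gamma_0A_\mu=\partial_\mu C$. Let $I,I_a$ denote Lorentz scalar polynomials, without constant term, in the abelian field strengths, the matter fields and their derivatives. A Poincar\'e invariant, source-free, $\gamma_0$-closed local functional without constant term has the form $\int I$ in ghost number $0$, and $\gamma_0Y+\int C^aI_a$ in ghost number $1$. If $I$ is a total derivative, it is a combination of the $dA^b dA^c$ plus the divergence of a polynomial current in the same variables.
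\end{itemize}
Dimensional renormalization satisfies (Q) and acts on the integrals only, once each Weyl fermion is given a non-interacting partner of opposite chirality with the same flavour space. For an invariant symmetric tensor $d_{abc}$, the Bardeen anomaly \cite{Ba} is the $\gamma$ cocycle
\begin{equation}
\cA_d=\int d_{abc}\,dC^a A^b\big(dA+\tfrac14[A,A]\big)^c .
\end{equation}

\begin{theorem}\label{t3}
Finite counterterms restore the Slavnov-Taylor identity order by order, until an order is reached, if any, at which the breaking is $\cA_d$ with $d\neq0$. The tensor $d$ is the pull-back by $\pi$ of the coefficient found at the same order in the reduced theory.

The counterterms left free by the Slavnov-Taylor identity, rigid invariance and the ghost equation \eqref{ge} amount to a linear redefinition of $A$ and to changes of $\Omega$ and of the invariant matter couplings. The bracket and the representation $\rho$ are not renormalized.
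\end{theorem}

The one-loop coefficient is proportional to $\tr\rho_0(x)^3=\tr\rho(x)^3$, the trace being taken over the left-handed fermions. Whenever the Adler-Bardeen theorem \cite{AB,PS} applies to the reduced theory, the vanishing of this trace is therefore the only condition to all orders.

No such input is needed if $\cG_r=0$ and there are no scalars, because the reduced theory then has only one-loop graphs. If $\tr\rho(x)^3=0$, one obtains in this case a four dimensional chiral gauge theory whose Green functions are finite sums of Feynman integrals and satisfy the Slavnov-Taylor identity exactly.

\subsection{Proof}

\subsubsection{The ghost equation}

We use the Landau gauge argument of \cite{Tay,BPS}, which does not involve the structure of $\cG$. In a 1PI loop graph, every vertex has at least two internal lines. An external ghost thus cannot enter at a vertex with $C^*$ or with a matter source. At the vertex $\Omega(\partial^\mu\bar C,[A_\mu,C])$, the two other lines are internal, and the transversality of the propagator of $A$ moves the derivative onto $C$. Hence $\Gamma-S$ depends on $C$ only through $\partial C$. This remains true if ghost-free counterterms are added.

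With $G_a=\int\delta/\delta C^a$, we get
\begin{equation}\label{ge}
G_a\Gamma=G_aS=Q_a,
\end{equation}
where $(Q_a,\cdot)$ generates the rigid transformations. All colour factors are invariant, so $G_a(\Gamma,\Gamma)=\pm2(Q_a,\Gamma)=0$. Hence $G_a\Delta=0$.

It follows that $\Delta$ contains no sources. Indeed, a term with two sources has at least three ghosts, and so has dimension at least $6$. In a term with one source, integrate by parts until the source is undifferentiated. The integrand is then unique, and $G_a\Delta=0$ forces every ghost to be differentiated. There are at least two ghosts, so the dimension is at least $4+3/2>5$. The consistency condition thus reduces to $\gamma\Delta=0$.

\subsubsection{Removal of the breaking}

Call a functional \emph{graphical} if its coefficient tensors are linear combinations of colour factors of connected graphs. A graphical functional is rigidly invariant. We show by induction on $k$ that the finite counterterms can be chosen graphical and free of ghosts and sources.

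If this holds below order $k$, then $\Gamma$ is graphical up to order $k$, by substituting graphs for the counterterm vertices. So is $\Delta$, because the antibracket joins two graphs by an edge.

Let $\Delta_p$ be the part of $\Delta$ of lowest degree $p$ in the fields. It is $\gamma_0$-closed, so $\Delta_p=\gamma_0Y+\int C^aI_a$ by (A). Since $G_a$ kills $\Delta_p$ and $\gamma_0Y$, each $I_a$ is a total derivative. By (A) again, $I_a$ is the sum of a divergence $\partial_\mu J_a^\mu$ and a term $d_{a,bc}\,dA^bdA^c$.

The divergence contributes a multiple of $\gamma_0\int A^a_\mu J^\mu_a$. The mixed symmetry part of $d_{a,bc}$ contributes $\gamma_0\int e_{ab,c}A^aA^bdA^c$, for a suitable tensor $e$ antisymmetric in $a,b$. After changing $Y$, we therefore have
\begin{equation}\label{low}
\Delta_p=\gamma_0Y+\int d_{abc}\,C^adA^bdA^c,
\end{equation}
with $d$ totally symmetric, and $d=0$ unless $p=3$.

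The right hand side of \eqref{low} is a linear map of $(Y,d)$ between finite dimensional modules of the reductive group $GL(\cG_{\mathbb C})\times\prod_tGL(V_t)$, and it is equivariant. It thus has an equivariant right inverse on its image. By Schur-Weyl duality, this inverse acts on the coefficient tensors by combinations of index permutations. We may therefore choose $Y$ and $d$ graphical, and in particular invariant. This step replaces the complete reducibility of $\cG$-modules used in the reductive case.

Subtract from $\Delta$ the coboundary $\gamma Y$ and the multiple of $\cA_d$ that cancels the last term of \eqref{low}. The remainder is $\gamma$-closed. It is graphical, since $\gamma-\gamma_0$ only attaches one more vertex. It is killed by $G_a$, since $Y$ is invariant, and it starts in degree $p+1$. The dimension bounds $p$, so after finitely many steps
\[
\Delta=\gamma Y+\cA_d
\]
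with $Y$ and $d$ graphical. If $d=0$, the counterterm $-\frac12\hbar^kY$ completes the induction.

\subsubsection{The coefficient of the anomaly}

Discard the graphs that lie entirely in the $\cG'$ gauge sector. In the other graphs, keep only the terms of order $\alpha^0$ and of weight zero. Orders and weights are non-negative and additive. By theorem \ref{t1}(ii), this operation turns the remaining graphs into those of the reduced theory, and the antibracket with $S'$ into the gauge variation of its external field. It thus turns $\Delta$, $Y$ and $d$ into the breaking, the counterterm and the anomaly coefficient of the reduced theory.

The tensor $d$ has no matter legs. By theorem \ref{t1}(ii), it is unchanged by this operation, except possibly for graphs of the $\cG'$ gauge sector. By theorem \ref{t1}(i), these have one loop. A one-loop graph with three legs either contains the bracket of two legs, or equals $\tr(\ad x\,\ad y\,\ad z)$. This trace is totally antisymmetric, because the adjoint operators are antisymmetric for $\Omega$. Neither kind of graph has a totally symmetric part. Hence $d$ is the pull-back of the coefficient of the reduced theory.

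\subsubsection{The free counterterms}

Let $Y$ be a rigidly invariant local functional of ghost number $0$ and dimension $4$, with $(S,Y)=0$ and $G_aY=0$. The above dimension count leaves only one possible source term, $\int\Omega(A^{*\mu},Z\partial_\mu C)$, where $Z$ commutes with the adjoint action. Up to a sign, this is the source dependent part of $(S,\int\Omega(A^{*\mu},ZA_\mu))$, which is a linear redefinition of $A$.

After subtracting it, $Y$ is source-free and $\gamma$-closed. By (A), its part of lowest degree is $\int I$. The same equivariance argument lets us take $I$ rigidly invariant. Replacing field strengths and derivatives in $I$ by their covariant versions gives a gauge invariant Lagrangian, which we subtract. By iteration, $Y$ is the integral of a gauge invariant Lagrangian of dimension $4$. Up to total derivatives, it consists of a Yang-Mills term with an invariant form, and of invariant kinetic, Yukawa and quartic terms for the matter. \qed

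\section{Application to 2+1 dimensional gravity}

Gravity in 2+1 dimensions with zero cosmological constant is the Chern-Simons theory of $iso(2,1)$, with the dreibein $e$ and the spin connection $\omega$ as components of the potential \cite{AT,W}. Its consistent deformations are spanned by the cosmological term and the Chern-Simons term for $\omega$ \cite[section 7]{BBS}.

For this algebra $\cG_r=0$, and $\cN=\cJ$ is the ideal of translations. For any matter satisfying (M), equation \eqref{main} gives, at vanishing ghosts and sources,
\begin{equation}
\Gamma[e,\omega]=S[e,\omega]+\hbar\,\Gamma_1[\omega]+\Gamma_{\rm red}[\omega].
\end{equation}
No correction depends on the dreibein, at any order in the matter couplings. The Einstein term is therefore not renormalized, and of the two deformations only the Chern-Simons term for $\omega$ can be induced.

The matter considered here propagates on the fixed flat metric and couples to $(e,\omega)$ through a representation of $iso(2,1)$. The usual coupling to an invertible dreibein does not satisfy (M).

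Without matter, the one-loop exactness of this theory is due to Witten \cite{W}. Theorem \ref{t1} extends it to every Chern-Simons theory whose metric Lie algebra has no simple ideal.

\end{document}
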